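# Interaction quench to finite coupling in a trapped one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quench from a Bose–Einstein condensate in a hard-wall trap to the Lieb–Liniger gas with arbitrary repulsion $c$. The overlaps with the Bethe states are unknown, and the problem had been solved only for $c=\infty$. We avoid the overlaps by proving that the charge $\sum_j\cos(zk_j)$ is, away from the walls, an explicit operator of range $z$. This gives the stationary rapidity distribution for every $c$ and every Lipschitz condensate profile, with finite-size bounds uniform in $c$. Its Fourier transform, which at $c=\infty$ is the stationary fermionic correlator, has a long-distance tail independent of the coupling. For the ground state of the trap this tail is $z^{-3/2}$. We also show that the stationary distribution determines the histogram of the initial density, and we compute the infinite-time average of the pair correlation.

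## I. Introduction

Cold-atom experiments can follow a one-dimensional Bose gas over long times [1] and measure its distribution of rapidities [2]. This distribution is conserved after a quench. It fixes the generalised Gibbs ensemble [3] and labels the representative state of the quench action [4], so finding it is the central step in describing the stationary state. The atoms are always trapped, however, and the trap makes this step hard at finite interaction.

We consider the Lieb–Liniger Hamiltonian [5]

$$
\hat H=\int_0^L dx\,\big[\partial_x\hat\phi^\dagger\partial_x\hat\phi+c\,\hat\phi^\dagger\hat\phi^\dagger\hat\phi\hat\phi\big],\qquad c>0, \tag{1}
$$

with hard walls at $x=0,L$. It is integrable for all $c$ [6].

On a ring, the quench from $c=0$ was solved for $c=\infty$ in Ref. [7]. De Nardis, Wouters, Brockmann and Caux [8] solved it for finite $c$, using overlaps proved in Ref. [9]. Mazza, Collura, Kormos and Calabrese [10] treated the hard-wall trap at $c=\infty$. They found that the stationary fermionic correlator decays as $z^{-3/2}$, whereas on the ring it decays exponentially. They left finite $c$ open because of the overlaps. Later work covered harmonic traps [11] and Gaussian initial states in smooth traps [12], again at $c=\infty$. At finite $c$, generalised hydrodynamics [13] suggests averaging the ring solution over the local density, but it takes this local description as an assumption.

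Here we derive the stationary distribution for all $c$ from the microscopic problem. Let $\nu(x)$ be the initial density and $n=N/L$ its mean. We prove that, in the thermodynamic limit, the Bethe states populated by the quench concentrate on the root density

$$
\rho_{\rm st}(k)=\int_0^L\frac{dx}{L}\,\rho\big(k;\nu(x)\big),\qquad
\rho(k;\nu)=\frac{\nu}{4\pi}\,\partial_\nu\ln\Big|{}_0F_1\Big(;\frac{2ik}{c};\frac{4\nu}{c}\Big)\Big|^2 . \tag{2}
$$

The function $\rho(k;\nu)$ is the ring solution of Ref. [8]. For the ground state of the trap, the Fourier transform of $\rho_{\rm st}$ behaves at large distance as

$$
C_{\rm st}(z)=\frac{n}{8\sqrt\pi\,(nz)^{3/2}}\Big[1+\frac{3}{16nz}\Big(1-\frac{4n}{c}\Big)+O(z^{-2})\Big]. \tag{3}
$$

The algebraic memory found in Ref. [10] therefore survives at every repulsion, with the same exponent and the same amplitude.

Section II defines the quench. Section III constructs the conserved charges in real space. Section IV derives the stationary properties, and Section V concludes. The technical proofs are in the appendices.

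## II. Model and quench

### A. The initial setup

All $N$ bosons initially occupy one orbital,

$$
\Psi_0(x_1,\dots,x_N)=\prod_{j=1}^N\varphi(x_j),\qquad \varphi(x)=L^{-1/2}f(x/L). \tag{4}
$$

The complex profile $f$ is normalised on $[0,1]$, vanishes at both ends and has Lipschitz constant $\Lambda$. We extend it by zero outside this interval. The initial density is $\nu(x)=n|f(x/L)|^2$. The free ground state of Ref. [10] is $f(\xi)=\sqrt2\sin\pi\xi$.

Brackets $\langle\cdot\rangle$ denote expectation values in $\Psi_0$. The thermodynamic limit (TDL) is $N,L\to\infty$ at fixed $n$ and $f$.

### B. The quench protocol

For $t>0$ the gas evolves with Eq. (1). In the sector $x_1\le\dots\le x_N$ the eigenfunctions are [6]

$$
F_I(x)=\sum_{\tau\in S_N}\sum_{s_j=\pm1}\prod_j s_je^{iq_jx_j}\prod_{i<j}\Big(1-\frac{ic}{q_j-q_i}\Big)\Big(1-\frac{ic}{q_j+q_i}\Big),\qquad q_j=s_jk_{\tau(j)} . \tag{5}
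$$

The rapidities $0<k_1<\dots<k_N$ solve

$$
Lk_j+\sum_{l\ne j}\Big[\arctan\frac{k_j-k_l}{c}+\arctan\frac{k_j+k_l}{c}\Big]=\pi I_j, \tag{6}
$$

with integers $0<I_1<\dots<I_N$. The energy is $E_I=\sum_jk_j^2$. The normalised states $|I\rangle$ form an orthonormal basis (Appendix A).

The quench populates $|I\rangle$ with the time-independent probability $P_I=|\langle I|\Psi_0\rangle|^2$. Our main observables are the rapidity measure and the charge given by its Fourier transform,

$$
\sigma_I=\frac1{2L}\sum_j(\delta_{k_j}+\delta_{-k_j}),\qquad
\hat Q(z)|I\rangle=\sum_j\cos(zk_j)\,|I\rangle,\quad z>0. \tag{7}
$$

At $c=\infty$, $\langle\hat Q(z)\rangle/L$ is the bulk part of the stationary fermionic correlator of Ref. [10]. Equation (7) continues this quantity to finite coupling.

## III. Conserved charges in real space

Charges such as $\hat Q(z)$ were constructed for free field theories in Ref. [14]. For the Lieb–Liniger gas, Palmai and Konik [15] obtained their operator form and quasi-locality to order $1/c$. We need them to all orders.

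Our construction combines known ideas. We continue the wave function outside its ordered sector, as in Gutkin's work [16]. We use a one-parameter extension of the normal-ordered monodromy operator of Ref. [17]. We then differentiate in that parameter, as is done for spin chains [18].

### A. Cluster formula

Take points $y_1<\dots<y_p$ and attach to each an open interval $J_i=(y_i,y_i+\ell_i)$. Let $m_i$ be the number of these intervals that contain $y_i$, and set

$$
w(y,\ell)=\Big(\prod_{i=2}^pm_i\Big)\exp\Big(-c\sum_{i<j}|J_i\cap J_j|\Big). \tag{8}
$$

On the infinite line, define

$$
\hat T(z)=\sum_{p\ge1}(-c)^{p-1}\!\!\int\limits_{y_1<\dots<y_p}\!\!d^py\int\limits_{\ell_i>0}d^p\ell\;\delta\Big(z-\sum_i\ell_i\Big)\,w(y,\ell)\prod_i\hat\phi^\dagger(y_i)\prod_i\hat\phi(y_i+\ell_i). \tag{9}
$$

The weight vanishes unless the intervals form one connected cluster. Every term is thus supported on a segment of length at most $z$. Since $w\le(p-1)!$ and the $\ell$-simplex has volume $z^{p-1}/(p-1)!$, the $N$-particle norm of $\hat T$ is at most $\sum_p\binom Np(cz)^{p-1}$.

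We call $F$ a *Bethe function* if it is a finite sum of plane waves on $\mathbb R^N$ and, for each $j$, the function $(\partial_{j+1}-\partial_j-c)F$ is odd under $x_j\leftrightarrow x_{j+1}$. The functions (5) have this property. Let $\Psi$ be the symmetric function that equals $F$ in the ordered sector. Appendix B proves that

$$
(\hat T(z)\Psi)(y)=\sum_{j=1}^NF(y_1,\dots,y_j+z,\dots,y_N),\qquad y_1<\dots<y_N . \tag{10}
$$

The mirror image of $\hat T$ gives the same identity with $z\to-z$. Let $\mathcal Q$ be the average of $\hat T$ and its mirror image. On Eq. (5) it acts as multiplication by $\sum_j\cos zk_j$.

By completeness and boundedness, $\hat Q\Psi$ and $\mathcal Q\Psi$ then agree for every $\Psi$ in the box, at all configurations with no particle within distance $z$ of a wall.

### B. Local densities and the walls

For a finite interval $W$, let $\mathcal Q_W$ keep only the clusters contained in $W$. This operator acts on the particles in $W$ and conserves their number.

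Place $W$ inside an auxiliary box whose walls are further than $z$ from it. By the previous paragraph, $\mathcal Q_W$ is the compression to $W$ of the charge $\hat Q$ of that box. Hence **$\mathcal Q_W$ is Hermitian and has norm at most $r$ when $W$ contains $r$ particles**, whatever the value of $c$.

We can now write

$$
\mathcal Q=\frac1z\int dx\,\hat h_x,\qquad \hat h_x=\mathcal Q_{[x-z,x+z]}-\mathcal Q_{[x-z,x]} . \tag{11}
$$

Indeed, $\hat h_x$ contains exactly the clusters whose right end lies in $(x,x+z]$. Its norm is at most $2r$ when the window $W_x=[x-z,x+z]$ holds $r$ particles.

Finally, let $\Pi$ project on configurations with a particle within distance $z$ of a wall. The difference $\Delta=\hat Q-\mathcal Q_{[0,L]}$ is Hermitian and satisfies $(1-\Pi)\Delta=0$. Therefore

$$
\Delta=\Pi\Delta\Pi,\qquad\|\Delta\|\le2N . \tag{12}
$$

## IV. Stationary properties

Equation (9) is normal ordered, so its expectation value follows without any overlap:

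$$
\langle\hat T(z)\rangle=\sum_{p=1}^N\frac{N!\,(-c)^{p-1}}{(N-p)!}\int d^py\,d^p\ell\;\delta\Big(z-\sum_i\ell_i\Big)\,w\prod_i\varphi^*(y_i)\varphi(y_i+\ell_i). \tag{13}
$$

Averaged with its mirror image, this gives the extensive quantity $\langle\hat Q(z)\rangle$ up to an error of at most $\frac43\Lambda^2(nz)^3/N$ (Appendix C). We now evaluate it in the TDL.

### A. The uniform condensate

In a coherent state of constant density $\nu$, the expectation value of $\hat h_x/z$ is

$$
C(z;\nu)=\sum_{p\ge1}(-c)^{p-1}\nu^p\,a_p(z). \tag{14}
$$

Here $a_p(z)$ is the integral of $w\,\delta(z-\sum_i\ell_i)$ with $y_1=0$. It obeys $0\le a_p\le z^{2p-2}/(p-1)!$, so the series converges.

To compute the Laplace transform $G(\kappa)=\int_0^\infty dz\,e^{-\kappa z}C(z;\nu)$, scan a cluster from left to right and record the number $m$ of open intervals. This defines a path that starts at height 1 and stops on reaching 0. Its weights are as follows.

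- The first interval gives $\nu$.
- A stretch at height $m$ integrates to $1/\epsilon_m$, where $\epsilon_m=m\kappa+cm(m-1)/2$.
- Opening an interval at height $m$ gives $-c\nu m$.
- Closing one gives $m$, the number of choices.

Since $m/\epsilon_m=1/[\kappa+(m-1)c/2]$, the path sum converges absolutely for $\mathrm{Re}\,\kappa>2\sqrt{c|\nu|}$. Raising a path by one unit amounts to $\kappa\to\kappa+c/2$. Summing over successive excursions above height 1 gives

$$
G(\kappa)=\frac{\nu}{\kappa+c\,G(\kappa+c/2)} . \tag{15}
$$

There is only one solution that is $O(1/\kappa)$ at large real $\kappa$, because Eq. (15) is a contraction there. The recurrence of the modified Bessel functions identifies it as

$$
G(\kappa)=\sqrt{\frac\nu c}\;\frac{{\rm I}_{2\kappa/c}(4\sqrt{\nu/c})}{{\rm I}_{2\kappa/c-1}(4\sqrt{\nu/c})}
=\frac\nu2\,\partial_\nu\ln{}_0F_1\Big(;\frac{2\kappa}c;\frac{4\nu}c\Big). \tag{16}
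$$

The iterates of Eq. (15) starting from zero are the path sums of bounded height. For $\mathrm{Re}\,\kappa>0$ they have non-negative real part and modulus at most $\nu/\mathrm{Re}\,\kappa$. By Vitali's theorem, $G$ is analytic there and obeys the same bounds. Equation (15) then shows that $\mathrm{Re}\,G>0$ and continues $G$ to the imaginary axis.

The Herglotz representation now gives

$$
C(z;\nu)=\int dk\,\rho(k;\nu)e^{ikz},\qquad \rho(k;\nu)=\frac1\pi\,\mathrm{Re}\,G(ik).
$$

This is the function in Eq. (2). It is positive and has total mass $\nu$. Since $a_2=z^2/2+O(z^3)$, its second moment is $c\nu^2$.

### B. Rapidity distribution in the trap

Set $C_{\rm st}(z)=L^{-1}\int_0^Ldx\,C(z;\nu(x))$, the Fourier transform of $\rho_{\rm st}$. Appendix C proves our main result. **For all $N$, $L$, $z$ and $0<c\le\infty$,**

$$
\big|\langle\hat Q(z)\rangle-L\,C_{\rm st}(z)\big|\le A\,(1+nz)^{3/2},\qquad
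\langle\hat Q(z)^2\rangle-\langle\hat Q(z)\rangle^2\le A\,N(1+nz)^2, \tag{17}
$$

**where $A$ depends only on $\Lambda$.**

It follows that $\hat Q(z)/L\to C_{\rm st}(z)$ in mean square for each $z$. By dominated convergence, $\int g\,d\sigma_I\to\int g\,\rho_{\rm st}\,dk$ in $P_I$-mean for every $g$ with integrable Fourier transform. Both measures have mass $n$, so $\sigma_I$ converges weakly to $\rho_{\rm st}$ in probability. This proves Eq. (2).

As $c\to\infty$, Eq. (15) gives $G=\nu/(\kappa+2\nu)$ and $C(z;\nu)=\nu e^{-2\nu z}$. For $\nu(x)=2n\sin^2(\pi x/L)$ we recover the correlator of Ref. [10],

$$
C_{\rm st}(z)=ne^{-2nz}\big[{\rm I}_0(2nz)-{\rm I}_1(2nz)\big],
$$

now with a bound on the finite-size error.

### C. Long-distance behaviour

At fixed density, $C(z;\nu)$ decays exponentially. Its decay rate vanishes as $2\nu$ at low density, so the dilute regions of the initial cloud dominate at large $z$. In those regions $\nu\ll c$, and the bosons are effectively impenetrable.

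Appendix D makes this argument precise. For every admissible profile and every fixed $c>0$,

$$
C_{\rm st}(z)=\Big[1+O\Big(\frac{\ln^2z}{z}\Big)\Big]\int_0^L\frac{dx}L\,\nu(x)\,e^{-2\nu(x)z}. \tag{18}
$$

The integral does not involve $c$ and is bounded below by a positive multiple of $z^{-3/2}$. No admissible condensate therefore gives an exponential decay.

For the ground state of the trap, Appendix D yields the sharper expansion (3). By Eq. (17), this tail is present in a finite system throughout the window $1\ll nz\ll N^{1/3}$, at fixed $c/n$.

Using $\int_0^\infty dz\,(1-\cos kz)z^{-3/2}=\sqrt{2\pi|k|}$, Eq. (3) translates into a cusp of the measurable rapidity distribution,

$$
\rho_{\rm st}(k)=\rho_{\rm st}(0)-\frac1{4\pi}\sqrt{\frac{|k|}{2n}}+O(|k|^{3/2}). \tag{19}
$$

The coefficient of the cusp is the same at all couplings.

### D. Memory of the initial profile

At fixed finite $c$, two condensates give the same $\rho_{\rm st}$ if and only if their densities are rearrangements of each other, that is, have the same histogram.

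Sufficiency is clear from Eq. (2). For necessity, Eq. (14) gives

$$
C_{\rm st}(z)=\sum_p(-c)^{p-1}a_p(z)\,M_p,\qquad M_p=\int_0^L\frac{dx}L\,\nu(x)^p .
$$

Rescaling $y$ and $\ell$ by $z$ shows that $a_p(z)=z^{2p-2}[b_p+O(z)]$ with $b_p>0$. If the moments of two profiles first differ at order $p$, their functions $C_{\rm st}$ differ at order $z^{2p-2}$. So $\rho_{\rm st}$ fixes all the $M_p$. These fix the histogram, because $\nu$ is bounded.

### E. Stationary pair correlation

The interaction operator $\hat O=\int_0^Ldx\,\hat\phi^{\dagger2}\hat\phi^2$ is not conserved. Its infinite-time average can nevertheless be found from $\rho_{\rm st}$, through the Hellmann–Feynman theorem [19]. Appendix E proves that, for every finite $c>0$,

$$
\lim_{\rm TDL}\;\lim_{T\to\infty}\frac1{LT}\int_0^Tdt\,\langle\hat O(t)\rangle=\frac2c\int dk\,k\,[k-v(k)]\,\rho_{\rm st}(k). \tag{20}
$$

Here $v$ is the unique solution in $L^2(\rho_{\rm st})$ of

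$$
v(k)+2\int dq\,K(k-q)\,[v(k)-v(q)]\,\rho_{\rm st}(q)=k,\qquad K(k)=\frac c{c^2+k^2}. \tag{21}
$$

The function $2v$ is the effective velocity of Ref. [13]. The proof assumes neither a non-degenerate spectrum nor a statistical ensemble.

## V. Conclusion

We have determined the stationary rapidity distribution after a quench from a trapped condensate to any repulsive coupling. This answers, for the stationary distribution, the question left open in Ref. [10]. The algebraic tail found there for hard-core bosons holds for all $c>0$, and the coupling enters only its corrections. The method replaces the overlaps by the finite-range formula (9), which also expresses the rapidity distribution of other initial states through their equal-time correlations.

We have not obtained the time-dependent profiles at finite $c$, and we have not proved relaxation of general local observables. The only non-conserved quantity treated here is the space- and time-averaged pair correlation. The attractive gas, whose rapidities are complex, is also outside our analysis.

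## Appendix A: Completeness of the Bethe states

Replace the hard walls by repulsive Robin walls of strength $g>0$. This changes the prefactor $s_j$ into $1-ig/q_j$ in Eq. (5), and adds $2\arctan(k_j/g)$ to the left side of Eq. (6). Theorem 2.1 of Ref. [20] states that the resulting functions form an orthogonal basis.

The Bethe equations are the stationarity conditions of a strictly convex function, also at $g=\infty$. Their solutions therefore converge to those of Eq. (6) as $g\to\infty$. The limiting rapidities are positive and distinct because the $I_j$ are, so Eq. (5) does not vanish. The normalised eigenfunctions converge uniformly, up to phases, and remain orthonormal.

Let $\Psi$ have finite energy $E$ and vanish at the walls. Then $\sum_IE_I(g)|\langle I_g|\Psi\rangle|^2=E$ for all $g$. Since $k_N\ge\pi(I_N-N)/L$, the total weight of the states with large $I_N$ is small uniformly in $g$. Parseval's identity thus passes to the limit. Such $\Psi$ are dense, which proves completeness.

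## Appendix B: Proof of the cluster formula

Fix $\kappa>0$ and a parameter $\mu$. Define

$$
D_j=\kappa-\partial_j,\qquad R_j=D_j^{-1}=\int_0^\infty d\ell\,e^{-\kappa\ell}e^{\ell\partial_j}.
$$

Take $x\le y_1<\dots<y_r$ with $m+r=N$. Start $m$ intervals of lengths $\ell'_1,\dots,\ell'_m$ at $x$. Start one further interval of length $\ell_i$ at each $y_i$ with $i$ in a subset $S$, and put $\ell_i=0$ outside $S$. Set

$$
X_m[F](x;y)=\sum_{S}\int d^m\ell'\,d^{|S|}\ell\;e^{-\kappa(\sum\ell'+\sum\ell)-c\,\Omega}\prod_{i\in S}(\mu-cm_i)\;\Psi(x+\ell',y+\ell).
$$

Here $\Omega$ is the sum of the pairwise overlaps of all the intervals, and $m_i$ counts all the intervals that contain $y_i$. We claim that $X_m$ equals

$$
Y_m[F](x;y)=\Big[\prod_{j\le m}R_j\prod_{j>m}(1+\mu R_j)\,F\Big](x,\dots,x,y_1,\dots,y_r).
$$

Write $F_u=F(u,\cdot)$, which is a Bethe function of $N-1$ variables, and $y'=(y_2,\dots,y_r)$. Moving right from $x$, either an interval closes before $y_1$, or we reach $y_1$, which may or may not belong to $S$. Hence

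$$
\begin{aligned}
X_m[F](x;y)={}&m\int_x^{y_1}du\,e^{-\epsilon_m(u-x)}X_{m-1}[F_u](u;y)\\
&+e^{-\epsilon_m(y_1-x)}\Big\{X_m[F_{y_1}](y_1;y')+(\mu-cm)\,X_{m+1}[F](y_1;y')\Big\}.
\end{aligned} \tag{B1}
$$

For $r=0$ and $m\ge1$ we take $y_1=\infty$ and omit the second line. Each term on the right has a smaller value of $m+2r$, and $X=Y$ for $N=0$. It therefore suffices to show that $Y_m$ obeys Eq. (B1).

The function $U=R_1\cdots R_NF$ is a Bethe function, because the product is symmetric in the derivatives. We have $Y_m=V(x,\dots,x,y)$ with $V=\prod_{j>m}(D_j+\mu)U$.

The function $V$ satisfies the contact conditions among its first $m$ variables. Where these coincide, $D_jV=[D_1-(j-1)c]V$ for $j\le m$. Summing over $j$ gives

$$
(\epsilon_m-\partial_x)\,Y_m[F](x;y)=m\,D_1V=m\,Y_{m-1}[F_x](x;y).
$$

At $x=y_1$, apply the same argument to $V'=\prod_{j>m+1}(D_j+\mu)U$, whose first $m+1$ variables now coincide:

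$$
Y_m=(D_{m+1}+\mu)V'=(D_1+\mu-cm)V'=Y_m[F_{y_1}]+(\mu-cm)\,Y_{m+1}[F].
$$

Integrating the differential equation from $x$ to $y_1$ with this boundary value gives Eq. (B1). For $r=0$, the boundedness of $Y_m$ replaces the boundary value.

Now take $m=0$ and extract the term linear in $\mu$. The leftmost point of $S$ has $m_i=0$ and supplies the factor $\mu$. We obtain

$$
\sum_jR_jF=\int_0^\infty dz\,e^{-\kappa z}\,\hat T(z)\Psi .
$$

This is the Laplace transform of Eq. (10). Both sides of Eq. (10) are continuous and polynomially bounded in $z$, so they are equal.

## Appendix C: Finite-size bounds

Let $\lambda=2z\max\nu\le\Lambda^2nz/2$. Since $\|\hat Q\|\le N$ and $L|C_{\rm st}|\le N$, the first bound in Eq. (17) is trivial for $nz>N^{2/3}$, and the second for $nz>N$. We exclude these cases, so that $z\le L$.

*Walls.* The Lipschitz condition gives

$$
\|\Pi\Psi_0\|^2\le\frac{2N}{L}\int_0^zdx\,\Big(\frac{\Lambda x}{L}\Big)^2=\frac{2\Lambda^2(nz)^3}{3N^2}.
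$$

By Eq. (12), $|\langle\Delta\rangle|\le\frac43\Lambda^2(nz)^3/N$ and $\|\Delta\Psi_0\|^2\le\frac83\Lambda^2(nz)^3$. Both are within the bounds (17). It remains to treat $\mathcal Q$, whose compression to the box has the same mean and no larger variance.

*From fixed particle number to a coherent state.* Let $\beta_x=\int_{W_x}|\varphi|^2\le\lambda/N$, so that $\int dx\,\beta_x=2z$. The number $r$ of particles in $W_x$ is binomial with parameters $(N,\beta_x)$. Given $r$, these particles form a condensate in the restricted orbital. So $\langle\hat h_x\rangle=\mathbb E\,\bar h(r)$ for a function with $|\bar h(r)|\le2r$.

Making $r$ Poisson with mean $N\beta_x$ gives instead the expectation in the coherent state of amplitude $\alpha=\sqrt N\varphi$. In both cases

$$
\mathbb E\,\bar h(r)=N\beta_x\;\mathbb E\,\frac{\bar h(r'+1)}{r'+1},
$$

where $r'$ is binomial $(N-1,\beta_x)$ or Poisson with mean $N\beta_x$, respectively.

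The total variation distance between the binomial law $(N,\beta)$ and the Poisson law of equal mean is at most $\beta$ [21]. Removing one trial costs at most another $\beta$. The two expectations thus differ by at most $8N\beta_x^2$. After the integration in Eq. (11), the error is at most $16\lambda$.

*Freezing the amplitude.* Replace $\alpha$ on $W_x$ by the constant $\alpha(x)$. The $L^2$ distance between the two amplitudes is at most $\Lambda\sqrt n\,z^{3/2}/L$. With a suitable choice of phases, this also bounds the distance between the two coherent vectors.

On either vector, $\hat h_x$ produces a vector of norm at most $2\sqrt{\lambda+\lambda^2}\le2(1+\lambda)$. The expectation value therefore changes by at most $4(1+\lambda)\Lambda\sqrt n\,z^{3/2}/L$. Only $-z\le x\le L+z$ contributes, so the total error is at most $12\Lambda(1+\lambda)\sqrt{nz}$.

The frozen expectation value is $z\,C(z;\nu(x))$. This proves the first bound.

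*Variance.* We use an Efron–Stein argument [22]. Let $\pi_j=1-|\varphi\rangle\langle\varphi|$ act on particle $j$, so that $1-|\Psi_0\rangle\langle\Psi_0|\le\sum_j\pi_j$. Let a prime denote an operator built from particles $2,\dots,N$ only. Since $\pi_1\mathcal Q'\Psi_0=0$,

$$
\|(\mathcal Q-\langle\mathcal Q\rangle)\Psi_0\|^2\le N\,\|(\mathcal Q-\mathcal Q')\Psi_0\|^2 .
$$

The function $(\hat h_x-\hat h'_x)\Psi_0$ vanishes unless $y_1\in W_x$. For given $y_1$, this restricts $x$ to a set of length $2z$. The Cauchy–Schwarz inequality and the norm bounds give

$$
\|(\mathcal Q-\mathcal Q')\Psi_0\|^2\le\frac2z\int dx\;16\,\beta_x\,\mathbb E(1+r')^2\le64\,(2+\lambda)^2,
$$

with $r'$ binomial $(N-1,\beta_x)$. This proves the second bound.

No constant depends on $c$. As $c\to\infty$ at fixed $N$ and $L$, the $k_j$ and $P_I$ converge to their hard-core values, and the limiting $P_I$ sum to one. The bounds therefore hold at $c=\infty$ as well.

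## Appendix D: Large-distance asymptotics

Write $G=\nu/(\kappa+b)$ with $b=c\,G(\kappa+c/2)$. On $\mathrm{Re}\,\kappa\ge-c/4$, the function $b$ is analytic in $\kappa$, continuous in $(\kappa,\nu)$ and bounded by $4\nu$. By the path sum, it is also analytic in $\nu$ for $|\nu|<c/64$. The zeros of $\kappa+b$ in this half-plane lie in $|\kappa|\le4\nu$. For $\nu>0$, none has $\mathrm{Re}\,\kappa\ge0$, because $\mathrm{Re}\,b>0$.

Fix a small $\nu_0\le c/128$. For $\nu\le\nu_0$, Rouché's theorem on $|\kappa|=c/8$ gives a single zero $\kappa=-\eta(\nu)$. It is real and analytic in $\nu$. For $\nu_0\le\nu\le\max\nu$, compactness gives a common zero-free half-plane $\mathrm{Re}\,\kappa\ge-\delta$, with $0<\delta\le c/8$.

Since $G-\nu/\kappa=O(\kappa^{-2})$, we may shift the inversion contour, to $\mathrm{Re}\,\kappa=-c/8$ in the first case and to $-\delta$ in the second. Uniformly in $\nu$,

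$$
C(z;\nu)=\mathbf 1_{\nu\le\nu_0}\,Z(\nu)\,e^{-\eta(\nu)z}+O(e^{-\delta z}),
$$

where $Z$ is the residue of $G$. For $\kappa=O(\nu)$, iterating Eq. (15) gives $b=2\nu[1-2(\kappa+\nu)/c+O(\nu^2)]$. Therefore

$$
\eta=2\nu+\frac{4\nu^2}c+O(\nu^3),\qquad Z=\nu+\frac{4\nu^2}c+O(\nu^3).
$$

Consider a general profile. Since $|f|$ is Lipschitz and starts from zero, the set where $1/z\le\nu\le2/z$ fills a fraction at least $(\sqrt2-1)/(\Lambda\sqrt{nz})$ of the box for large $z$. This gives the lower bound $z^{-3/2}$ for the integral in Eq. (18).

The region $\nu>4z^{-1}\ln z$ contributes $O(z^{-4})$ to both sides of Eq. (18). In the remaining region, $Ze^{-\eta z}=\nu e^{-2\nu z}[1+O(z^{-1}\ln^2z)]$. This proves Eq. (18).

For the ground state, the values of $\nu$ have probability density $1/[\pi\sqrt{\nu(2n-\nu)}]$. Watson's lemma gives

$$
C_{\rm st}(z)=\frac1\pi\int_0^\infty d\nu\,\sqrt{\frac\nu{2n}}\,\Big[1+\frac\nu{4n}+\frac{4\nu}c-\frac{4\nu^2z}c\Big]e^{-2\nu z}+O(z^{-7/2}).
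$$

The three corrections have relative sizes $3/(16nz)$, $3/(cz)$ and $-15/(4cz)$. Their sum gives Eq. (3).

## Appendix E: Time average of the pair correlation

The state $\Psi_0$ has finite energy and $0\le c\hat O\le\hat H$. The time average therefore exists, and it keeps only the matrix elements between states of equal energy. The Bethe states are smooth in $c$, and

$$
(c'-c)\,\langle I(c)|\hat O|I'(c')\rangle=[E_{I'}(c')-E_I(c)]\,\langle I(c)|I'(c')\rangle .
$$

If $E_I(c)=E_{I'}(c)$, dividing by $c'-c$ and letting $c'\to c$ gives $\langle I|\hat O|I'\rangle=\delta_{II'}\partial_cE_I$. The time average thus equals $\sum_IP_I\,\partial_cE_I$, even in the presence of degeneracies.

Set $u(\pm k_j)=\mp L\,\partial_Lk_j$. Dimensional analysis gives $c\,\partial_ck_j=k_j-u(k_j)$, so that

$$
\frac cL\,\partial_cE_I=2\int k\,[k-u(k)]\,d\sigma_I .
$$

Differentiating Eq. (6) in $L$ gives $\mathcal G_Iu=k$, where

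$$
(\mathcal G_Iu)(k)=u(k)+2\int K(k-q)[u(k)-u(q)]\,d\sigma_I(q)-\frac2LK(2k)\,u(k).
$$

On odd functions, the last term cancels the contribution of $q=-k$. What remains is the identity plus a sum of squares, so $\mathcal G_I\ge1$ on the odd part of $L^2(\sigma_I)$.

The operator in Eq. (21) is likewise bounded and at least 1, so $v$ exists, is unique and is odd. It satisfies

$$
v=\frac{k+2K*(v\rho_{\rm st})}{1+2K*\rho_{\rm st}} .
$$

Both convolutions and their derivatives are bounded. So is $k\,(K*\rho_{\rm st})'$, because $\rho_{\rm st}$ has a finite first moment. Hence $v$ is Lipschitz.

It follows that $q\mapsto K(k-q)[v(k)-v(q)]$ is bounded and Lipschitz, uniformly in $k$, and that $K(2k)v(k)$ is bounded. Let $d_I\le2n$ be the bounded-Lipschitz distance between $\sigma_I$ and $\rho_{\rm st}$. Then $|\mathcal G_Iv-k|\le{\rm const}\,(d_I+1/L)$. Since $\mathcal G_I\ge1$, the norm of $u-v$ in $L^2(\sigma_I)$ obeys a bound of the same form. Therefore

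$$
\frac cL\,\partial_cE_I=2\int k\,[k-v(k)]\,d\sigma_I+O\Big(\sqrt{E_I/L}\;\big(d_I+1/L\big)\Big).
$$

Now average with $P_I$. By Section IV B, $d_I\to0$ in mean square. The mean energy is known from Eq. (4):

$$
\frac{\langle\hat H\rangle}L\longrightarrow cn^2\int_0^1|f|^4\,d\xi=\int dk\,k^2\rho_{\rm st}(k).
$$

The error term thus vanishes by the Cauchy–Schwarz inequality. Moreover, the mean measure $\sum_IP_I\sigma_I$ converges to $\rho_{\rm st}$ weakly and together with its second moment. It therefore converges on $k[k-v(k)]$, which is continuous and grows at most quadratically. This proves Eq. (20).
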